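\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tS}{\tilde{\mathcal{S}}}
\newcommand{\tD}{\tilde{D}}
\newcommand{\tom}{\tilde{\omega}}
\newcommand{\tu}{\tilde{u}}

\begin{document}
\title{Identification of Production Functions and Markups from Revenue Data under Unrestricted Demand Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chow, Kasahara, and Sugita (2026) identify production functions, productivity, markups, and demand from revenue data. They require either a transitory demand shock or an external instrument, together with a completeness condition. We identify the same objects from two periods of data without any of these requirements. The demand shock may have arbitrary dynamics and may respond to past productivity, provided that the density of the productivity innovation lies outside an explicit finite-dimensional family. That family contains no density with heavier than Gaussian tails. If lagged variables can shift demand or expected productivity without shifting the other, only log-gamma densities need to be excluded. Within the class of exogenous Markov demand processes, none does. Some exclusion is unavoidable: we construct two observationally equivalent industries with log-gamma innovations, constant returns to scale, and different markups.
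\end{abstract}

\section{Introduction}

Markups and total factor productivity (TFP) are commonly measured through a production function (De Loecker and Warzynski, 2012), yet most firm-level datasets record sales and not quantities. Sales reflect demand as well as technology, a difficulty that goes back to Marschak and Andrews (1944). Bond et al.\ (2021) argue that it leaves output elasticities and markups nonparametrically unidentified.

Chow, Kasahara, and Sugita (2026, henceforth CKS), building on Kasahara and Sugita (2020), show that revenue data do identify the production function, TFP, markups, and demand up to scale and location. Their argument relies on a difference in persistence. The unobserved demand shock must be independent of its own values more than $\upsilon$ periods earlier. Old inputs are then valid instruments in a quantile regression (Chernozhukov and Hansen, 2005), and these instruments are assumed to be complete. Their appendix admits persistent demand in two ways: through an external, complete supply-side instrument, or through a quality term that is merged with TFP. The restriction is substantive. Using data with prices, Foster, Haltiwanger, and Syverson (2008) find demand shocks to be at least as persistent as physical productivity.

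This paper shows that limited persistence, external instruments, and completeness can all be dropped. We keep the economic model of CKS, including their assumption that the productivity innovation is independent of the current demand shock and of predetermined variables. Under smoothness and support conditions, Theorem~\ref{thm:main} gives identification from two consecutive periods in each of three cases.
\begin{enumerate}
\item[(a)] The dynamics of demand are arbitrary, and the density of the productivity innovation lies outside a finite-dimensional family. Every density with heavier than Gaussian tails qualifies.
\item[(b)] Lagged variables can shift the distribution of demand or expected productivity without shifting the other, and the innovation is not log-gamma. Normal innovations qualify.
\item[(c)] The model lets expected productivity shift with the distribution of demand held fixed, as it does under exogenous Markov demand. No family of densities is excluded.
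\end{enumerate}
It is natural to conjecture that no such condition is needed. Theorem~\ref{thm:counter} disproves the conjecture, using log-gamma innovations of any shape parameter.

The proof has three steps, and the first is the main contribution. It recovers the curves in the plane of revenue and materials along which the demand shock is constant. Conditional independence of the two shocks determines these curves except in a few configurations, such as an exchange of the shocks or a rotation of Gaussian shocks. We eliminate those configurations with the envelope theorem and the nonnegativity of variable profit. The second step recovers markups and TFP, and the third recovers the production function and demand.

Other work on revenue data restricts the form of demand (Klette and Griliches, 1996; De Loecker, 2011) or specifies markups as a function of observables and fixed effects (Kirov, Mengano, and Traina, 2026). Doraszelski and Li (2025) let productivity and latent demand evolve jointly, but use output data and a complete instrument. Utamaru (2026) removes restrictions on productivity dynamics by observing three flexible inputs. Like CKS, we follow Gandhi, Navarro, and Rivers (2020) in exploiting the first-order condition for materials.

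Several of our tools come from elsewhere. Separating independent shocks by differentiating a log density is the method of Matzkin (2008) and of nonlinear independent component analysis (Hyv\"arinen and Morioka, 2017; Hyv\"arinen, Sasaki, and Turner, 2019). Equation (\ref{eq:lr}) below is an abelian relation of a planar four-web, and the bound of three that we derive from it is the classical bound on the rank of such a web (Blaschke and Bol, 1938). Lemma~\ref{lem:commute} adapts the straight-line argument for developable surfaces (Hartman and Nirenberg, 1959). The counterexample is built on the Matsumoto--Yor property (Matsumoto and Yor, 2001; Letac and Weso{\l}owski, 2000). We prove each of these ingredients in the form in which we use it.

Section~\ref{sec:id} presents the model, an example, the identification results, and an extension to nonadditive productivity dynamics. Section~\ref{sec:limits} gives the counterexamples, and Section~\ref{sec:conc} concludes. The Appendix treats normal and log-gamma innovations.

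\section{Identification}\label{sec:id}

\subsection{Setting}

We fix a period $t$ and omit firm and time subscripts. A firm has log materials $m$ and other observed variables $w=(k,l,z^s,z^d)$: log capital, log labor, supply characteristics, and demand characteristics. The vector $w$ takes values in an open connected set $\mathcal W$. Log output $y$ and log revenue $r$ satisfy
\[
y=f(m,k,l,z^s)+\omega,\qquad r=\varphi(y,z^d,u).
\]
Here $\omega\in\R$ is TFP and $u$ is a demand shock with values in an open interval $I$. The log price is $r-y$ and the markup is $\mu=1/\varphi_y$. The firm takes the log material price $p^m$ as given. Write
\[
R=e^r,\qquad M=e^{p^m+m},\qquad \Pi=R-M
\]
for revenue, material cost, and variable profit.

The econometrician knows $p^m$ and the distribution of $(r,m,w,v)$, where $v$ collects lagged observables and takes values in a metric space. The leading case is $v=(r_{t-1},m_{t-1},w_{t-1},z^h_{t-1})$, with $z^h$ an optional shifter of productivity. ``Smooth'' means infinitely differentiable.

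\begin{assumption}\label{A1}
(a) $f$ and $\varphi$ are smooth, with $f_m>0$ and $\varphi_y>0$.
(b) The firm's choice $m=\mathbb M(\omega,u,w)$ maximizes $\Pi$ over $m\in\R$. The function $\mathbb M$ is smooth, with $\mathbb M_\omega>0$.
(c) The map $(\omega,u,w)\mapsto(r,m,w)$ is a diffeomorphism from $\R\times I\times\mathcal W$ onto the interior $\mathcal X$ of the support of $(r,m,w)$.
\end{assumption}

CKS obtain the invertibility in (c) from two monotonicity conditions, their Assumptions 2(c) and 5(a): materials increase with TFP, and revenue increases with $u$ at given materials.

\begin{assumption}\label{A2}
(a) $\omega=h(v)+\eta$, where $h$ is continuous and $\eta$ is independent of $(u,w,v)$ with a positive smooth density $g$ on $\R$.
(b) The conditional distribution $Q(\cdot\mid w,v)$ of $u$ is weakly continuous on the support $\mathcal D$ of $(w,v)$.
\end{assumption}

The independence in (a) follows from Assumption 6(b) of CKS, because lagged TFP is a function of lagged observables. Part (b) only ensures that the data determine the conditional distribution of $(r,m)$ at every point of $\mathcal D$. The distribution $Q$ need not have a density, and its support may move with $(w,v)$.

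Call $(u,w,v)$ \emph{attainable} if $(w,v)\in\mathcal D$ and $u$ is in the support of $Q(\cdot\mid w,v)$.

\begin{assumption}\label{A3}
(a) (Relevance) For every $(u,w)\in I\times\mathcal W$, the set
$H(u,w)=\{h(v):(u,w,v)\text{ is attainable}\}$
contains a nondegenerate interval. If $g$ is not real analytic, then $H(u,w)=\R$.
(b) (Overlap) For every $(u,w)\in I\times\mathcal W$ there is a $v$ such that $(u',w',v)$ is attainable for all $(u',w')$ near $(u,w)$.
\end{assumption}

This assumption plays the role of the support and rank conditions 6(c) and 6(f) of CKS.

A \emph{structure} is a collection $\cS=(f,\varphi,\mathbb M,h,g,Q)$. Throughout, $\cS$ is the true structure and $\tS$ is an observationally equivalent one, whose components carry tildes. Both are required to satisfy whichever of Assumptions \ref{A1}--\ref{A3} are in force. Replacing $(f,\omega)$ by $(a_1+bf,\,a_2+b\omega)$ with $b>0$, and adjusting the other components accordingly, leaves the data unchanged. Identification up to scale and location is therefore the most one can obtain.

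Our last assumption uses two definitions. The first concerns the innovation. Let $\gamma=\log g$. The \emph{order} of $g$ is the smallest $d$ such that
\[
c_0\gamma''+c_1\gamma'''+\dots+c_d\gamma^{(d+2)}=0\quad\text{on }\R
\]
for some constants that are not all zero. It is infinite if there is no such $d$. Densities of order at most three form a finite-dimensional family. If the order is finite, $\gamma$ is a finite sum of terms $cx^je^{\lambda x}$ with complex $c$ and $\lambda$, and is therefore analytic. Integrability excludes order zero. Order one means $\gamma''(x)=-ce^{\lambda x}$ with $c>0$ and real $\lambda$. Then $\eta$ is normal if $\lambda=0$. Otherwise $e^{\lambda\eta}$ has a gamma distribution, and we call $g$ \emph{log-gamma}. The order is infinite whenever $\gamma(x)=o(x^2)$ as $|x|\to\infty$, as it is for the Student $t$ and logistic densities.\footnote{A finite sum of the stated form that is $o(x^2)$ in both directions equals $xp_1(x)+p_0(x)$ for trigonometric polynomials $p_0,p_1$ with real frequencies. Since $p_1$ is almost periodic, $e^\gamma$ would be bounded away from zero on a set of infinite measure.}

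The second definition concerns demand. Fix $w$ and an open interval $I_0\subset I$. Let $V$ be the set of $v$ with $(w,v)\in\mathcal D$ and $Q(I_0\mid w,v)>0$. For $v\in V$, let $Q_v$ be the distribution of $u$ given $w$, $v$, and $u\in I_0$. We consider two conditions at $(w,I_0)$.
\begin{description}
\item[(SP)] \emph{Productivity shifts separately.} On some uncountable $V_0\subset V$, the distribution $Q_v$ is constant and $h$ is one-to-one.
\item[(SD)] \emph{Demand shifts separately.} On some uncountable $V_0\subset V$, $h$ is constant and $v\mapsto Q_v$ is one-to-one.
\end{description}
Condition (SP) holds if $Q$ depends on $v$ only through a demand state, such as $u_{t-1}$, and $h(v)$ ranges over a nondegenerate interval given that state and $w$. Exogenous Markov demand, including i.i.d., autoregressive, and random walk shocks, is the leading example. Condition (SD) says that demand has persistence of its own, and it permits feedback from productivity. The econometrician need not know which condition holds or which variables produce the shift.

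\begin{assumption}\label{A4}
One or more of the following is true.
(a) $g$ has order at least four.
(b) $g$ is not log-gamma, and at every $(w,I_0)$ the structure $\cS$ satisfies (SP) or (SD).
(c) Both $\cS$ and $\tS$ satisfy (SP) at every $w$ and on every open interval of their demand shocks.
\end{assumption}

Parts (a) and (b) restrict only the true structure. Part (c) restricts the model class.

\subsection{Identification in a Parametric Example: Equally Persistent Shocks}

Let $f=\theta m+\theta_kk$. Suppose that $\omega$ and $u$ are independent stationary Gaussian AR(1) processes with the same parameters and mean zero. If the autoregressive coefficient is nonzero, every lag of $m$ depends on a demand shock that is correlated with the current one, so lagged materials cannot serve as instruments. Moreover, any rotation $(\tom,\tu)$ of $(\omega,u)$ has the same distribution as a process. The dynamics alone cannot tell us which combination is productivity.

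Profit maximization can. At fixed $k$, the envelope theorem gives $\partial\Pi/\partial\omega=M/\theta$. Suppose that a nontrivial rotation also came from a Cobb--Douglas structure, with material elasticity $\tilde\theta$. Then $\partial\Pi/\partial\tom=M/\tilde\theta$, so $\Pi$ is constant in the fixed nonzero direction
\[
\theta\,\frac{\partial}{\partial\omega}-\tilde\theta\,\frac{\partial}{\partial\tom}.
\]
So is $M=\theta\,\partial\Pi/\partial\omega$. Revenue and materials are then both constant along a line, contrary to Assumption~\ref{A1}(c). The general argument below combines a statistical restriction and an economic restriction in the same way.

\subsection{Nonparametric Identification}

\subsubsection{Step 1: Identification of the Demand Shocks}

Fix $w$. By Assumption~\ref{A1}(c), both $(\omega,u)$ and $(\tom,\tu)$ are global coordinates on the planar region $\mathcal X_w=\{(r,m):(r,m,w)\in\mathcal X\}$. A \emph{path} of $\cS$ is a level curve of $u$. It is parameterized by $\omega\in\R$. Let $D$ denote differentiation with respect to $\omega$ at fixed $u$, and $\tD$ differentiation with respect to $\tom$ at fixed $\tu$. These vector fields are complete, meaning that their flows exist for all times. They are linearly independent exactly where $D\tu\ne0$.

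\begin{prop}\label{P1}
Under Assumptions \ref{A1}, \ref{A2}, \ref{A3}(a), and \ref{A4}, the structures $\cS$ and $\tS$ have the same paths at every $w$.
\end{prop}

We begin with the economic restrictions. Define $A=M/f_m>0$ and $\tilde A=M/\tilde f_m>0$. At fixed $w$ these are functions of $m$ alone.

\begin{lem}\label{lem:env}
We have $D\Pi=A(m)$, $\mu=R/A(m)$, and $\Pi\ge0$. Every path contains a point at which $A'(m)\neq0$.
\end{lem}

\begin{proof}
The first-order condition is $R\varphi_yf_m=M$. Hence $\mu=R/A$, and the envelope theorem gives $D\Pi=R\varphi_y=A$. Letting $m\to-\infty$ in the firm's problem shows that $\Pi\ge0$. If $A'$ vanished along a path, $\Pi$ would be an affine function of $\omega\in\R$ with positive slope, and so would take negative values.
\end{proof}

\begin{lem}\label{lem:commute}
Let $\Sigma\subset\mathcal X_w$ be a nonempty open set that is a union of paths of $\cS$ and also a union of paths of $\tS$. If $D$ and $\tD$ are linearly independent everywhere on $\Sigma$, they do not commute on $\Sigma$.
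\end{lem}

\begin{proof}
Suppose they commute. By Lemma~\ref{lem:env},
\begin{equation}\label{eq:comm}
0=D\tD\Pi-\tD D\Pi=\tilde A'(m)\,Dm-A'(m)\,\tD m .
\end{equation}
Choose a point of $\Sigma$ whose material level $m_0$ has $A'(m_0)\ne0$, and put
\[
E=\tilde A'(m_0)D-A'(m_0)\tD .
\]
This field vanishes nowhere. It is complete, being a constant combination of commuting complete fields. By (\ref{eq:comm}) it is tangent to $\{m=m_0\}$, so its orbit through the chosen point stays in that set. On the orbit, $E\Pi$ equals the constant $\tilde A'(m_0)A(m_0)-A'(m_0)\tilde A(m_0)$. This constant is not zero, because $(\Pi,m)$ are coordinates, $Em=0$, and $E\ne0$. Hence $\Pi$ is unbounded below on the orbit, a contradiction.
\end{proof}

We turn to the statistical restrictions. Suppose, for a contradiction, that the paths differ at $w$. The next lemma finds a region on which the distribution of demand is automatically regular.

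\begin{lem}\label{lem:strip}
There are open intervals $I_0$ and $\tilde I_0$ with $\Sigma:=\{u\in I_0\}=\{\tu\in\tilde I_0\}$ such that:
\begin{enumerate}
\item[(i)] every path in $\Sigma$, of either structure, contains a point where $D\tu\ne0$;
\item[(ii)] given any $(w,v)\in\mathcal D$, either $\Sigma$ has probability zero, or $u$ and $\tu$ have positive smooth densities on $I_0$ and $\tilde I_0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $D$ and $\tD$ are parallel along a whole path of one structure, that path lies in a path of the other. It is open and closed there, so the two paths are equal. Remove all such common paths. The remainder is nonempty, and it has the form $\{u\in J\}=\{\tu\in\tilde J\}$ for open sets $J$ and $\tilde J$. Any connected component $\Sigma$ has the stated form and satisfies (i).

For (ii), take $u_0\in I_0$ and a point of its path where $D\tu\neq0$. Near this point $(u,\tu)$ are coordinates on a rectangle. Writing the conditional distribution of $(r,m)$ under each structure gives
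\[
j(u,\tu)\,Q(du\mid w,v)\,d\tu=\tilde\jmath(u,\tu)\,du\,\tilde Q(d\tu\mid w,v),
\]
where $j$ and $\tilde\jmath$ are positive and smooth. Divide by $j$, and integrate over $\tu$ against a nonnegative, compactly supported test function $\chi$ with integral one. Near $u_0$, the distribution $Q$ then has the smooth density
\[
u\mapsto\int\chi(\tu)\,\frac{\tilde\jmath(u,\tu)}{j(u,\tu)}\,\tilde Q(d\tu\mid w,v),
\]
which is either everywhere positive or identically zero. Since $I_0$ is connected, the same alternative holds on all of $I_0$. The argument for $\tilde Q$ is symmetric.
\end{proof}

From now on $V$ is the set of $v$ that give $\Sigma$ positive probability. Note that $h(V)\supset H(u_0,w)$ for every $u_0\in I_0$, and likewise for $\tilde h$. Probabilities are conditional on $w$, on a given $v\in V$, and on $\Sigma$. Under this conditioning $\omega$ has density $g(\cdot-h(v))$ and is independent of $u$. The same is true of $\tom$ and $\tu$, with density $\tilde g(\cdot-\tilde h(v))$.

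\begin{lem}\label{lem:quant}
Let $(x,n)$ and $(x,n')$ be smooth coordinate systems, each mapping $\Sigma$ onto a product of open intervals. If $x$ is independent of $n$ and also independent of $n'$, then $n'$ is a function of $n$.
\end{lem}

\begin{proof}
For fixed $x$, the map $n\mapsto n'$ is strictly monotone, and by connectedness its direction does not depend on $x$. It carries the distribution of $n$ to that of $n'$ for almost every $x$, and so for every $x$ by continuity. Both distribution functions are continuous and strictly increasing, so there is only one such map in each direction.
\end{proof}

Let subscripts $1$ and $2$ denote partial derivatives in the coordinates $(\tom,\tu)$. In particular $\omega_1=\tD\omega$.

\begin{lem}\label{lem:points}
$\Sigma$ contains a point where $\omega_1\omega_2\ne0$, and a point where $\omega_1D\tu\ne0$. The same holds with the two structures interchanged.
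\end{lem}

\begin{proof}
Suppose that $\omega_2\equiv0$. Then $\omega$ is a function of $\tom$, so $(\omega,\tu)$ are independent coordinates on $\Sigma$. By Lemma~\ref{lem:quant}, $\tu$ is a function of $u$, contrary to Lemma~\ref{lem:strip}(i).

Suppose that $\omega_1\equiv0$. Then $\omega$ is a function of $\tu$, so $(\omega,\tom)$ are independent coordinates. By Lemma~\ref{lem:quant}, $\tom$ is a function of $u$. Thus $\tD\omega=D\tom=0$, and $D,\tD$ are the coordinate fields of $(\omega,\tom)$. This contradicts Lemma~\ref{lem:commute}.

The closed sets $\{\omega_1=0\}$ and $\{\omega_2=0\}$ are disjoint, and neither is all of $\Sigma$. They therefore cannot cover the connected set $\Sigma$. The same reasoning applies to $\{\omega_1=0\}$ and $\{D\tu=0\}$, which are disjoint because $\tD$ is a nonzero multiple of $D$ on the second set.
\end{proof}

\begin{lem}\label{lem:order}
Suppose that the functions $\gamma'(\cdot-s)-\gamma'(\cdot-s_0)$, $s\in H$, restricted to some open interval, lie in a space of smooth functions of dimension at most $d$. If $H=\R$, or if $g$ is analytic and $H$ is uncountable, then $g$ has order at most $d$.
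\end{lem}

\begin{proof}
Fix $x$ in the interval. The $d+1$ functionals $F\mapsto F^{(j)}(x)$, $j=0,\dots,d$, are linearly dependent on the space. Hence some nontrivial combination $\sum_jc_j\gamma^{(j+1)}(x-s)$ is constant over $s\in H$. In either case it is constant over $s\in\R$, since an uncountable set has an accumulation point. Now differentiate in $s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P1}]
Fix $v_0\in V$. For $v\in V$, let $q_v$ be the density of $Q_v$ and define
\[
L_v(\omega)=\gamma(\omega-h(v))-\gamma(\omega-h(v_0)),\qquad N_v(u)=\log q_v(u)-\log q_{v_0}(u).
\]
Define $\tilde L_v$ and $\tilde N_v$ in the same way. The likelihood ratio of $v$ against $v_0$ is determined by the data and does not depend on the coordinates. Therefore
\begin{equation}\label{eq:lr}
L_v(\omega)+N_v(u)=\tilde L_v(\tom)+\tilde N_v(\tu)\quad\text{on }\Sigma .
\end{equation}
Applying $\partial^2/\partial\tom\,\partial\tu$ removes the right side:
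\begin{equation}\label{eq:ode}
\omega_1\omega_2\,L_v''(\omega)+\omega_{12}\,L_v'(\omega)=-u_1u_2\,N_v''(u)-u_{12}\,N_v'(u).
\end{equation}
By Lemma~\ref{lem:points}, there is a segment of a path $\{u=u_0\}$ on which $\omega_1\omega_2\neq0$. On that segment $N_v'(u_0)$ and $N_v''(u_0)$ are constants. Thus (\ref{eq:ode}) is a first-order linear differential equation for $L_v'$. Its coefficients do not depend on $v$, and its right side lies in a fixed space of dimension at most two. All the functions $L_v'$ therefore lie in a space of dimension at most three.

By Assumption~\ref{A3}(a) and Lemma~\ref{lem:order}, $g$ has order at most three. This contradicts Assumption~\ref{A4}(a). The Appendix continues from this point and reaches a contradiction under Assumptions \ref{A4}(b) and \ref{A4}(c).
\end{proof}

\subsubsection{Step 2: Identification of Markups and TFP}

Once the paths are known, the productivity equation is a transformation model, as in CKS and in Chiappori, Komunjer, and Kristensen (2015). We give a direct argument that does not require the distribution of $u$ to be known.

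\begin{prop}\label{P2}
Suppose that Assumptions \ref{A1}, \ref{A2}, and \ref{A3}(a) hold and that the two structures have the same paths at every $w$. Then there is a constant $b>0$ such that $\tilde f_m=bf_m$ and $\tilde\mu=b\mu$ on $\mathcal X$. If Assumption~\ref{A3}(b) also holds, then $\tom=a_2+b\omega$ for a constant $a_2$.
\end{prop}

\begin{proof}
Since the paths agree, $D$ is a multiple of $\tD$. Applying both fields to $\Pi$ identifies the multiple:
\begin{equation}\label{eq:delta}
D\tom=A/\tilde A=\tilde f_m/f_m=\tilde\mu/\mu>0 .
\end{equation}
Let $G$ and $\tilde G$ be the distribution functions of the two innovations. Given $(w,v)$, conditioning on $u$ is the same as conditioning on $\tu$, and $\tom$ increases with $\omega$ along each path. Hence
\[
G(\omega-h(v))=\tilde G(\tom-\tilde h(v))
\]
along $Q(\cdot\mid w,v)$-almost every path. By continuity this holds whenever $(u,w,v)$ is attainable. With $\Gamma=\tilde G^{-1}\circ G$, we obtain
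\begin{equation}\label{eq:Gamma}
\tom=\tilde h(v)+\Gamma(\omega-h(v)).
\end{equation}
Thus $D\tom=\Gamma'(\omega-s)$ for every $\omega\in\R$ and every $s\in H(u,w)$. As $H(u,w)$ contains an interval, $\Gamma'$ is locally constant, and so equals a constant $b$. The first claim follows from (\ref{eq:delta}).

By (\ref{eq:Gamma}), $\tom-b\omega$ depends only on $v$ at attainable points. Under Assumption~\ref{A3}(b) it is locally constant on the connected set $\R\times I\times\mathcal W$, and hence constant.
\end{proof}

\subsubsection{Step 3: Identification of the Production Function and the Demand Function}

\begin{prop}\label{P3}
Suppose that Assumption~\ref{A1} holds, that the paths agree at every $w$, that $\tilde f_m=bf_m$, and that $\tom=a_2+b\omega$. Then $\tilde f=a_1+bf$ on $\mathcal X$ for a constant $a_1$.
\end{prop}

\begin{proof}
Each $\mathcal X_w$ is connected, so $\tilde f-bf$ is a function $e(w)$ on $\mathcal X$. Its derivative in $z^d$ is zero. Since $Dr=\varphi_y(1+f_mDm)>0$, we may use $(r,u,w)$ as coordinates. Let $Y(r,z^d,u)$ be the inverse of $\varphi$ in its first argument. Because $\tu$ is a function of $(u,w)$,
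\[
\tilde Y\bigl(r,z^d,\tu(u,w)\bigr)=bY(r,z^d,u)+e(w)+a_2 .
\]
Let $\kappa$ be a component of $(k,l,z^s)$. Differentiating in $\kappa$ and then in $r$ gives
\begin{equation}\label{eq:kappa}
\tilde Y_{\tu}\,\frac{\partial\tu}{\partial\kappa}=\frac{\partial e}{\partial\kappa},
\qquad
\tilde Y_{r\tu}\,\frac{\partial\tu}{\partial\kappa}=0 .
\end{equation}
By Lemma~\ref{lem:env}, $\tilde Y_r=\tilde\mu=R/\tilde A(m)$. At fixed $w$, both $(r,m)$ and $(r,\tu)$ are coordinates, so $\partial m/\partial\tu\ne0$ at fixed $r$. Hence $\tilde Y_{r\tu}\ne0$ wherever $\tilde A'(m)\ne0$, and every path contains such a point. The derivative $\partial\tu/\partial\kappa$ is constant along a path, so (\ref{eq:kappa}) gives $\partial\tu/\partial\kappa=0$ and then $\partial e/\partial\kappa=0$. Since $\mathcal W$ is connected, $e$ is constant.
\end{proof}

Propositions \ref{P1}--\ref{P3} together prove our main result.

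\begin{thm}\label{thm:main}
Let $\cS$ and $\tS$ be observationally equivalent, and suppose that Assumptions \ref{A1}--\ref{A4} hold. Then there are constants $a_1,a_2\in\R$ and $b>0$ such that, everywhere on $\mathcal X$,
\[
\tilde f=a_1+bf,\qquad \tom=a_2+b\omega,\qquad \tilde y=a_1+a_2+by,\qquad \tilde\mu=b\mu .
\]
The paths agree, and $\tilde\varphi(a_1+a_2+by,z^d,\tu)=\varphi(y,z^d,u)$ along each of them. Each firm's demand curve is therefore identified up to the same normalization. The conclusions $\tilde\mu=b\mu$ and $\tilde f_m=bf_m$ hold without Assumption~\ref{A3}(b).
\end{thm}

The last sentence covers permanent demand heterogeneity, $u_t=u_{t-1}$. If returns to scale are known at one point and are nonzero, as under the local constant returns assumption of CKS, then $b=1$ and the level of markups is identified.

\subsubsection{Comparison to Existing Identification Approaches}

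Theorem~\ref{thm:main} has the conclusion of Propositions 1--3 and Corollary 1 of CKS. It dispenses with their limited persistence condition (their equation (3)), with completeness (their Assumption 5(b)), and with the external instrument of their Appendix F.4. It also allows $z^s$ and $z^d$ to depend on the demand shock, and it needs two periods where their Assumption 3 uses at least $\upsilon+3$.

The two sets of hypotheses are not nested. We require more smoothness, Assumption~\ref{A4}, and either an analytic $g$ or a full range for $h$. In addition, the proof of CKS yields closed-form expressions, whereas ours establishes uniqueness.

The variability condition of Hyv\"arinen, Sasaki, and Turner (2019) requires the conditioning variable to move every latent component in sufficiently rich ways. It fails if demand is i.i.d., and it fails if the conditioning variable shifts only the mean of a Gaussian component. Theorem~\ref{thm:main} allows both cases.

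\subsection{Extension to Nonadditive Productivity Dynamics}

The additive innovation can be replaced by a general transition density, so that the variance and shape of TFP may depend on the past.

\begin{prop}\label{P4}
Replace Assumption~\ref{A2}(a), for both structures, by the following: given $(w,v)$, TFP is independent of the demand shock and has a positive smooth density $g(\cdot\mid v)$ on $\R$ that is weakly continuous in $v$. Maintain Assumptions \ref{A1}, \ref{A2}(b), and \ref{A3}(b). Suppose that $\cS$ satisfies two further conditions.
\begin{enumerate}
\item[(i)] For every $(u,w)$, the functions $\partial_\omega\log\{g(\omega\mid v)/g(\omega\mid v')\}$, with $(u,w,v)$ and $(u,w,v')$ attainable, span at least four dimensions on every open interval.
\item[(ii)] For every $\omega$ there is a $(u,w)$ with $\mathbb M_u(\omega,u,w)\ne0$.
\end{enumerate}
Then the conclusion of Theorem~\ref{thm:main} holds.
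\end{prop}

\begin{proof}
Lemmas \ref{lem:env}--\ref{lem:points} do not use additivity. If the paths differed, (\ref{eq:ode}) would hold with $L_v=\log\{g(\cdot\mid v)/g(\cdot\mid v_0)\}$. The functions $L'_v$ would then span at most three dimensions on some interval, contrary to (i). So the paths agree.

As in Step 2, $G(\omega\mid v)=\tilde G(\tom\mid v)$ at attainable points. Overlap and connectedness imply that $\tom=\Gamma(\omega)$ for a single smooth function $\Gamma$. By (\ref{eq:delta}),
\[
\Gamma'(\omega)=\delta\bigl(\mathbb M(\omega,u,w),w\bigr),\qquad\text{where }\delta=\tilde f_m/f_m .
\]
Differentiating in $u$ and in $\omega$ gives $\delta_m\mathbb M_u=0$ and $\Gamma''=\delta_m\mathbb M_\omega$. By (ii), $\Gamma''\equiv0$. Proposition~\ref{P3} now applies.
\end{proof}

\section{Limits of Identification}\label{sec:limits}

This section shows that neither Assumption~\ref{A4} nor the independence of $\eta$ and $u$ can simply be deleted. We set $p^m=0$ and $w=k$. The following lemma constructs a demand function from a profit function.

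\begin{lem}\label{lem:build}
Let $\theta>0$. Let $\Pi$ and $M$ be positive smooth functions of $(\nu,u)\in\R\times I$ with $\Pi_\nu=M/\theta$ and $M_\nu>0$. There is a smooth $\varphi$ with $\varphi_y>0$ such that a firm with output $y=\theta m+\nu$ has the unique optimal choice $m=\log M$. The firm earns $\Pi$, and its markup is $\theta(\Pi+M)/M$.
\end{lem}

\begin{proof}
Fix $u$. The function $y(\nu)=\theta\log M(\nu)+\nu$ has slope greater than one, so it is a diffeomorphism of $\R$. Define $\varphi(y(\nu),u)=\log(\Pi+M)$. The derivative of $\Pi+M$ in $\nu$ is $(M/\theta)\,y'(\nu)$. Hence $R\varphi_y=M/\theta$, which gives the markup.

Now consider a firm with productivity $\nu_0$. Each material level $m$ yields the output $y(\nu)$ for exactly one $\nu$. This $\nu$ increases with $m$ and satisfies $m=\log M(\nu)+(\nu-\nu_0)/\theta$. The derivative of profit in $m$ is $M(\nu)-e^m$, which has the sign of $\nu_0-\nu$. Profit therefore has its unique maximum at $\nu=\nu_0$.
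\end{proof}

\begin{thm}\label{thm:counter}
Let $\alpha>0$, $0<\rho<1$, and $0<\theta<\tilde\theta<1$. There are two structures with production functions
\[
f=\theta m+(1-\theta)k,\qquad \tilde f=\tilde\theta m+(1-\tilde\theta)k
\]
that generate the same distribution of $(r_t,m_t,k_t)_{t\ge0}$. Both satisfy Assumptions \ref{A1}--\ref{A3}, and both satisfy (SD) everywhere. In both, TFP is an AR(1) process with coefficient $\rho$, and $e^\eta$ has a gamma distribution with shape $\alpha$. Their markups satisfy $\tilde\mu=(\tilde\theta/\theta)\mu$ and $\mu>1$.
\end{thm}

Both technologies have constant returns to scale, so they are not related by a change of scale and location.

\begin{proof}
Put $c=\theta/\tilde\theta<1$. For $(X,u)\in(0,\infty)^2$, define
\[
\tu=X+u,\qquad Z=\frac1u-\frac1{\tu},\qquad \Pi=\tu\,u^{-c},\qquad M=\theta Xu^{-c}.
\]
The map $(X,u)\mapsto(Z,\tu)$ is a diffeomorphism of $(0,\infty)^2$. The map $(X,u)\mapsto(\Pi,M)$ is a diffeomorphism onto the cone $\{0<M<\theta\Pi\}$. Indeed, $M/(\theta\Pi)=1-u/\tu$ determines $u/\tu$, and then $\Pi=\tu^{1-c}(u/\tu)^{-c}$ determines $\tu$. Define the two TFP levels by
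\[
\omega=\log X-(1-\theta)k,\qquad \tom=\log Z-(1-\tilde\theta)k .
\]

\emph{Optimality.} At fixed $u$ we have $D=X\,\partial/\partial X$, so $D\Pi=M/\theta$ and $DM=M>0$. At fixed $\tu$ we have $\tD=Z\,\partial/\partial Z$, so $\tD u=-Xu/\tu=-\tD X$. Therefore
\[
\tD\Pi=cXu^{-c}=M/\tilde\theta,\qquad \tD\log M=(u+cX)/\tu>0 .
\]
Apply Lemma~\ref{lem:build} once with $\nu=\log X$ and once with $\nu=\log Z$. This gives two demand functions that satisfy Assumption~\ref{A1} and generate the same $(r,m)$. The markups are $\mu=\theta+\tu/X>1$ and $\tilde\mu=\mu/c$.

\emph{Dynamics.} Start from any positive density for $(X_0,u_0,k_0)$. In each later period, draw $k_t$ from a standard normal distribution independently of the past, and put
\[
\xi=\exp\{-(1-\theta)k_t-\rho\omega_{t-1}\},\qquad
\tilde\xi=\exp\{-(1-\tilde\theta)k_t-\rho\tom_{t-1}\}.
\]
Given $k_t$ and the past, draw $(X_t,u_t)$ from the density proportional to
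\begin{equation}\label{eq:MY1}
X^{\alpha-1}e^{-\xi X}\cdot u^{-\alpha-1}e^{-\xi u-\tilde\xi/u}.
\end{equation}
We have $X=Zu\tu$, $1/u=Z+1/\tu$, and $dX\,du=u^2\,dZ\,d\tu$. The density of $(Z_t,\tu_t)$ is therefore proportional to
\begin{equation}\label{eq:MY2}
Z^{\alpha-1}e^{-\tilde\xi Z}\cdot\tu^{\alpha-1}e^{-\xi\tu-\tilde\xi/\tu}.
\end{equation}
This second factorization is the Matsumoto--Yor property.

By (\ref{eq:MY1}), $\eta_t=\omega_t-\rho\omega_{t-1}=\log(\xi X_t)$ is the logarithm of a standard gamma variable with shape $\alpha$, and it is independent of $u_t$, $k_t$, and the past. By (\ref{eq:MY2}), the corresponding statement holds for $\tilde\eta_t=\tom_t-\rho\tom_{t-1}=\log(\tilde\xi Z_t)$ and $\tu_t$. Assumption~\ref{A2} follows. Every $(u,w,v)$ is attainable and both $h$ and $\tilde h$ have range $\R$, which gives Assumption~\ref{A3}.

Finally, varying $u_{t-1}$ at fixed $(\omega_{t-1},k_{t-1})$ moves $\tilde\xi$ strictly monotonically. This changes the distribution of $u_t$ on every interval, so $\cS$ satisfies (SD). Likewise, varying $\tu_{t-1}$ at fixed $(\tom_{t-1},k_{t-1})$ moves $\xi$, so $\tS$ satisfies (SD).
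\end{proof}

In this example $\Pi=M/\theta+u^{1-c}$, so at given materials revenue increases with $u$, and also with $\tu=u+Mu^c/\theta$. Both structures thus satisfy the monotonicity conditions of CKS.

\begin{prop}\label{P5}
Suppose that Assumption~\ref{A2}(a) is weakened to require only that $\eta$ be independent of $(w,v)$. Then, for every $g$, there are observationally equivalent Cobb--Douglas structures that satisfy Assumption~\ref{A1} and have the same TFP and the same capital elasticity, but different material elasticities.
\end{prop}

\begin{proof}
Fix $\theta>0$, and let $K$ be an increasing diffeomorphism from $(1/4,1/2)$ onto $\R$. On the cone where $n=M/(\theta\Pi)$ lies in $(1/4,1/2)$, define $\nu=\log\Pi+K(n)$. For $c\in(0,1]$, define a vector field $D_c$ by
\[
D_c\log\Pi=cn,\qquad D_cK(n)=1-cn .
\]
Then $D_c\nu=1$, $D_c\Pi=cM/\theta$, and $D_cM>0$. The field is complete, and each orbit crosses $\{K=0\}$ exactly once because $1/2<1-cn<1$. Label each orbit by the value $u_c$ of $\nu$ at this crossing. Then $(\nu,u_c)$ are global coordinates, and Lemma~\ref{lem:build} gives a demand function for the material elasticity $\theta/c$.

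Set $\nu=\theta_kk+\omega$. Let $\omega$ follow any AR(1) process with innovation density $g$, and let $(u_1,k)$ be i.i.d.\ standard normal and independent of $\omega$. Every $c\in(0,1]$ rationalizes the resulting data with the same $\omega$ and the same $\theta_k$.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

Identification from revenue data does not depend on demand being less persistent than productivity. Apart from a small family of innovation densities, it follows from the independence of the productivity innovation and from profit maximization, whatever the dynamics of demand.

Our description of the exceptional cases is not complete. We do not settle densities of order at most three, including the normal, when both (SP) and (SD) fail. Roughly, this is the case in which the distribution of demand moves in lockstep with expected productivity. Also, Theorem~\ref{thm:counter} covers, after rescaling, every log-gamma shape with $\lambda>0$, and we make no claim of failure for $\lambda<0$. Finally, like CKS, we maintain Hicks-neutral productivity, a scalar demand shock, and revenue measured without error, and we have not studied estimation.

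\section*{References}
\begingroup\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Blaschke, W., and G. Bol (1938), \emph{Geometrie der Gewebe}, Springer.
\item Bond, S., A. Hashemi, G. Kaplan, and P. Zoch (2021), ``Some Unpleasant Markup Arithmetic: Production Function Elasticities and Their Estimation from Production Data,'' \emph{Journal of Monetary Economics}, 121, 1--14.
\item Chernozhukov, V., and C. Hansen (2005), ``An IV Model of Quantile Treatment Effects,'' \emph{Econometrica}, 73, 245--261.
\item Chiappori, P.-A., I. Komunjer, and D. Kristensen (2015), ``Nonparametric Identification and Estimation of Transformation Models,'' \emph{Journal of Econometrics}, 188, 22--39.
\item Chow, C. P., H. Kasahara, and Y. Sugita (2026), ``Identification and Estimation of Production Function and Consumer Demand Function under Monopolistic Competition from Revenue Data,'' arXiv:2603.01492.
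\item De Loecker, J. (2011), ``Product Differentiation, Multiproduct Firms, and Estimating the Impact of Trade Liberalization on Productivity,'' \emph{Econometrica}, 79, 1407--1451.
\item De Loecker, J., and F. Warzynski (2012), ``Markups and Firm-Level Export Status,'' \emph{American Economic Review}, 102, 2437--2471.
\item Doraszelski, U., and L. Li (2025), ``A Generalized Control Function Approach to Production Function Estimation,'' arXiv:2511.21578.
\item Foster, L., J. Haltiwanger, and C. Syverson (2008), ``Reallocation, Firm Turnover, and Efficiency: Selection on Productivity or Profitability?'' \emph{American Economic Review}, 98, 394--425.
\item Gandhi, A., S. Navarro, and D. Rivers (2020), ``On the Identification of Gross Output Production Functions,'' \emph{Journal of Political Economy}, 128, 2973--3016.
\item Hartman, P., and L. Nirenberg (1959), ``On Spherical Image Maps Whose Jacobians Do Not Change Sign,'' \emph{American Journal of Mathematics}, 81, 901--920.
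\item Hyv\"arinen, A., and H. Morioka (2017), ``Nonlinear ICA of Temporally Dependent Stationary Sources,'' \emph{Proceedings of AISTATS}.
\item Hyv\"arinen, A., H. Sasaki, and R. Turner (2019), ``Nonlinear ICA Using Auxiliary Variables and Generalized Contrastive Learning,'' \emph{Proceedings of AISTATS}.
\item Kasahara, H., and Y. Sugita (2020), ``Nonparametric Identification of Production Function, Total Factor Productivity, and Markup from Revenue Data,'' CESifo Working Paper 8667.
\item Kirov, I., P. Mengano, and J. Traina (2026), ``Measuring Markups with Revenue Data,'' \emph{International Journal of Industrial Organization}, 105, 103263.
\item Klette, T. J., and Z. Griliches (1996), ``The Inconsistency of Common Scale Estimators When Output Prices Are Unobserved and Endogenous,'' \emph{Journal of Applied Econometrics}, 11, 343--361.
\item Letac, G., and J. Weso{\l}owski (2000), ``An Independence Property for the Product of GIG and Gamma Laws,'' \emph{Annals of Probability}, 28, 1371--1383.
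\item Marschak, J., and W. H. Andrews (1944), ``Random Simultaneous Equations and the Theory of Production,'' \emph{Econometrica}, 12, 143--205.
\item Matsumoto, H., and M. Yor (2001), ``An Analogue of Pitman's $2M-X$ Theorem for Exponential Wiener Functionals, Part II,'' \emph{Nagoya Mathematical Journal}, 162, 65--86.
\item Matzkin, R. L. (2008), ``Identification in Nonparametric Simultaneous Equations Models,'' \emph{Econometrica}, 76, 945--978.
\item Utamaru, R. (2026), ``Nonparametric Identification and Estimation of Production Functions Invariant to Productivity Dynamics,'' arXiv:2604.04458.
\end{list}
\endgroup

\appendix
\section{Proof of Proposition \ref{P1} under Assumptions \ref{A4}(b) and \ref{A4}(c)}

We continue to suppose that the paths differ at $w$, and we work on $\Sigma$. The main text shows that $g$ has order at most three. By symmetry so does $\tilde g$. Both densities are therefore analytic.

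If $g$ has order one, put $\tau(\omega)=\omega$ in the normal case and $\tau(\omega)=e^{\lambda\omega}$ in the log-gamma case. Direct calculation gives
\begin{equation}\label{eq:tau}
L_v(\omega)=\alpha_v\tau(\omega)+\text{constant},
\end{equation}
where $\alpha_v$ is a one-to-one function of $h(v)$ and $\alpha_{v_0}=0$. Define $\tilde\tau$ in the same way when $\tilde g$ has order one.

\begin{lem}\label{lem:three}
Let $(x_1,x_2)$ be either $(\tom,\tu)$ or $(u,\tu)$, and let $V_0\subset V$ be such that $h(V_0)$ is uncountable. Suppose that, for each $v\in V_0$, $L_v(\omega)$ is the sum of a smooth function of $x_1$ and a smooth function of $x_2$. Then $g$ has order one. The same holds with the structures interchanged.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:points}, there is a point near which $(x_1,x_2)$ are coordinates and both partial derivatives of $\omega$ are nonzero. In the case $(u,\tu)$, these derivatives are $\tD\omega/\tD u$ and $1/D\tu$. Taking the mixed derivative gives
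\[
\omega_{x_1}\omega_{x_2}L_v''(\omega)+\omega_{x_1x_2}L_v'(\omega)=0 .
\]
Along a short path segment, the solutions $L_v'$ of this equation form a one-dimensional space. Apply Lemma~\ref{lem:order} with $d=1$.
\end{proof}

\subsection{Demand Shifts Separately}

Suppose that $\cS$ satisfies (SD) at $(w,I_0)$ and that $g$ is not log-gamma. Choose $v_0\in V_0$. For $v\in V_0$ we have $L_v=0$, so (\ref{eq:lr}) becomes
\begin{equation}\label{eq:SD}
\tilde L_v(\tom)=N_v(u)-\tilde N_v(\tu).
\end{equation}
We claim that $\tilde h$ is one-to-one on $V_0$. If $\tilde h(v)=\tilde h(v')$, then $(N_v-N_{v'})(u)$ is a function of $\tu$. Applying $\tD$ and using Lemma~\ref{lem:strip}(i) shows that $N_v-N_{v'}$ is constant. Hence $Q_v=Q_{v'}$ and $v=v'$, as claimed.

By Lemma~\ref{lem:three}, $\tilde g$ has order one. Equation (\ref{eq:SD}) for one $v\neq v_0$ then gives smooth functions $\beta,\tilde\beta$ such that
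\begin{equation}\label{eq:SD1}
\tilde\tau(\tom)=\beta(u)-\tilde\beta(\tu).
\end{equation}
For every $v\in V$, the function $\tilde L_v$ is affine in $\tilde\tau$. Substituting (\ref{eq:SD1}) into (\ref{eq:lr}) shows that every $L_v(\omega)$ is the sum of a function of $u$ and a function of $\tu$. By Lemma~\ref{lem:three} again, $g$ has order one, and so it is normal. By (\ref{eq:tau}), there are smooth functions $\sigma,\tilde\sigma$ with
\begin{equation}\label{eq:SD2}
\omega=\tilde\sigma(\tu)-\sigma(u).
\end{equation}

Suppose first that $\tilde g$ is normal. Equations (\ref{eq:SD1}) and (\ref{eq:SD2}) give
\[
D\bigl(\tilde\sigma(\tu),\beta(u)\bigr)=(1,0),\qquad \tD\bigl(\tilde\sigma(\tu),\beta(u)\bigr)=(0,1).
\]
Thus $D$ and $\tD$ are coordinate fields near every point, contrary to Lemma~\ref{lem:commute}.

Suppose next that $\tilde g$ is log-gamma. Since $D\tilde\sigma(\tu)=1$, the derivative of $\tilde\sigma$ never vanishes, so $\tilde\sigma$ is one-to-one. By (\ref{eq:SD2}), $\tilde\sigma(\tu)$ takes every real value along each path of $\cS$. Hence each path of $\cS$ in $\Sigma$ meets each path of $\tS$ in $\Sigma$. Along a path of $\tS$, therefore, $u$ ranges over all of $I_0$ while $\tilde\tau(\tom)$ ranges over $(0,\infty)$. Taking infima in (\ref{eq:SD1}) gives $\tilde\beta(\tu)=\inf_{I_0}\beta$ for every $\tu$. Then $\tom$ is a function of $u$ and $D\tom\equiv0$, contrary to Lemma~\ref{lem:points}.

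\subsection{Productivity Shifts Separately}

Suppose that $\cS$ satisfies (SP) at $(w,I_0)$, and choose $v_0\in V_0$. For $v\in V_0$ we have $N_v=0$, so
\[
L_v(\omega)=\tilde L_v(\tom)+\tilde N_v(\tu).
\]
By Lemma~\ref{lem:three}, $g$ has order one. Taking one $v\ne v_0$ in (\ref{eq:tau}) gives $\tau(\omega)=F(\tom)+\tilde\beta(\tu)$ for smooth $F$ and $\tilde\beta$. Neither function is constant, by Lemma~\ref{lem:points}.

An additive decomposition on $\R\times\tilde I_0$ is unique up to constants. Hence $\tilde L_v=\alpha_vF+\text{constant}$ for all $v\in V_0$. The numbers $\alpha_v$ are distinct, so the values $\tilde h(v)$ are distinct. By Lemma~\ref{lem:order}, $\tilde g$ has order one, and $F$ is affine in $\tilde\tau$. Absorbing a constant into $\tilde\beta$, we obtain
\begin{equation}\label{eq:SP}
\tau(\omega)=c\,\tilde\tau(\tom)+\tilde\beta(\tu),\qquad c\ne0,\quad \tilde\beta\text{ not constant}.
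\end{equation}
The two terms on the right are independent.

\paragraph{Normal innovations.}
Suppose that $g$ is normal. The left side of (\ref{eq:SP}) then has a moment generating function that is finite everywhere, so $\tilde\tau(\tom)$ does too. A gamma variable does not, and hence $\tilde g$ is normal. Dividing characteristic functions shows that $\tilde\beta(\tu)$ is normal. Its variance is positive because $\tilde\beta$ is not constant and $\tu$ has a positive density.

If $\tilde\beta'$ vanished at some $\tu_0$, the event $|\tilde\beta(\tu)-\tilde\beta(\tu_0)|<\varepsilon$ would have probability at least a constant times $\sqrt\varepsilon$ for small $\varepsilon$. This is impossible for a variable with a bounded density. Thus $\tilde\beta$ is a diffeomorphism onto $\R$, and $(\tom,\tilde\beta(\tu))$ are jointly normal global coordinates on $\Sigma$.

Let $n$ be a nonzero linear combination of these coordinates that is uncorrelated with $\omega$, and hence independent of it. By Lemma~\ref{lem:quant}, $n$ is a function of $u$. So $D(\omega,n)=(1,0)$, and $D$ has constant coefficients in the coordinates $(\tom,\tilde\beta(\tu))$. So does $\tD$. The two fields therefore commute. They are linearly independent at some point by Lemma~\ref{lem:strip}(i), and hence at every point. This contradicts Lemma~\ref{lem:commute}. Together with the preceding subsection, it completes the proof under Assumption~\ref{A4}(b).

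\paragraph{Log-gamma innovations.}
Under Assumption~\ref{A4}(c), only the case of log-gamma $g$ remains. Since $\tS$ also satisfies (SP), we have both (\ref{eq:SP}) and its counterpart
\begin{equation}\label{eq:SP2}
\tilde\tau(\tom)=\tilde c\,\tau(\omega)+\beta(u),\qquad\beta\text{ not constant}.
\end{equation}
The left side of (\ref{eq:SP}) is positive on all of $\R\times\tilde I_0$, so $c\tilde\tau$ is bounded below. Hence $\tilde g$ is log-gamma and $c>0$. Letting $\tilde\tau\to0$ at fixed $\tu$ shows that $\tilde\beta\ge0$. Therefore
\[
0<c\,\tilde\tau(\tom)\le\tau(\omega)\quad\text{on }\Sigma .
\]
Now fix $u$ and let $\tau(\omega)\to0$. Then $\tilde\tau(\tom)\to0$, and (\ref{eq:SP2}) gives $\beta(u)=0$. Since $u$ was arbitrary, $\beta$ is constant. This contradiction completes the proof. \qed

\end{document}
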